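# Pointwise convergence of replicator dynamics from one matrix inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** Panageas and Piliouras proved that replicator dynamics converges to a single fixed point, from every initial condition, in all linear congestion games and network coordination games. We derive this from one global inequality for symmetric matrices, whose proof takes a few lines and uses nothing beyond diagonalization. The argument needs no entropy function, no local analysis at a limit point, and no analytic geometry. It also shows that every trajectory has finite length.

## 1. The theorem

Consider a finite game with payoffs $u_i(s)$, where $s=(s_1,\dots,s_N)$ is a pure profile. Given a mixed profile $p$, let $u_{i\alpha}$ be the expected payoff of player $i$ when playing $\alpha$, and let $\hat u_i=\sum_\alpha p_{i\alpha}u_{i\alpha}$. The replicator dynamics is

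$$\dot p_{i\alpha}=p_{i\alpha}(u_{i\alpha}-\hat u_i). \tag{1}$$

Its state space is the product $\Delta$ of the players' simplices. The vector field is polynomial and tangent to every face of $\Delta$, so solutions stay in $\Delta$ and exist for all time.

We treat all games of the form

$$u_i(s)=h_i(s_i)+\sum_{j\ne i}w_{ij}(s_i,s_j),\qquad w_{ij}(\alpha,\beta)=w_{ji}(\beta,\alpha). \tag{2}$$

This covers both classes in [1].

- **Network coordination games.** Take $h_i=0$. Let $w_{ij}$ be the common payoff on the edge $ij$, and $0$ if there is no such edge.
- **Linear congestion games.** Strategies are sets of resources, resource $e$ costs $a_e\ell+b_e$ under load $\ell$, and payoff is minus cost. Take $h_i(\alpha)=-\sum_{e\in\alpha}(a_e+b_e)$ and $w_{ij}(\alpha,\beta)=-\sum_{e\in\alpha\cap\beta}a_e$.

> **Theorem.** In every game of the form (2), every solution $p(t)$, $t\ge0$, of (1) in $\Delta$ has finite length and converges to a fixed point.

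This contains the main theorem of [1] (Theorem 3.1), on which that paper's average-case analysis rests. Boundary initial conditions and continua of fixed points are allowed.

## 2. Previous proofs and what is new

I know of two routes to the theorem.

**Relative entropy.** This method was developed for one population with a symmetric payoff matrix by Akin and Hofbauer [2] and Losert and Akin [3]. Panageas and Piliouras [1] adapt it to the games above. It is the simplest self-contained proof I know. After showing that the potential is monotone, it proceeds as follows:

1. Choose a limit point $q$ and introduce the relative entropy to $q$.
2. Express the derivative of the entropy as a potential gap plus an error term.
3. Control the error, which comes from strategies unused at $q$, in a small neighborhood of $q$.
4. Show that the trajectory is eventually trapped in that neighborhood.

**Łojasiewicz's theorem.** In the coordinates $\sqrt{p_{i\alpha}}$, the dynamics is the gradient flow of a polynomial on a product of spheres, an observation going back to Shahshahani and Akin. Bounded trajectories of analytic gradient flows have finite length [4]. This route covers all finite potential games, but it leaves the difficulty inside the Łojasiewicz gradient inequality, a substantial result of real analytic geometry.

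**What is new.** The contribution is the global inequality in the Lemma below, with its short proof, and the resulting proof of the Theorem. The inequality holds on the whole nonnegative orthant and does not mention equilibria. Together with one integration, it replaces all four steps of the entropy argument, and the potential is the only Lyapunov function needed. In contrast to the second route, no gradient inequality or convergence theorem is imported.

**Borrowed ideas.** The variance identity in (5) is Fisher's fundamental theorem of natural selection. Bounding length by a power of the potential gap is Łojasiewicz's device. The invariance of product distributions under additive payoffs, used in Step 1, is familiar from population genetics as the Wright manifold. Everything needed from these ideas is proved below.

As I recall, Lyubich, Maistrovskii and Ol'khovskii [5] obtained convergence and power-law rates for discrete-time, one-population selection from local gradient-type estimates. I therefore claim no priority for finite length or for the exponents. Attributions are from memory, and I could not search the literature.

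## 3. The proof

> **Lemma.** For every real symmetric matrix $M$ there is $c>0$ such that, for all vectors $x\ge0$,
> $$\sum_s x_s(Mx)_s^2\ \ge\ c\,|x^\top Mx|^{3/2}.$$

*Proof.* Put $f=Mx$ and write the left side as $\delta^3$, with $\delta\ge0$. We must show that $x^\top Mx=O(\delta^2)$, where all implied constants depend only on $M$.

Let $P$ be the projection onto the coordinates with $x_s>\delta$, and split $x=y+z$ with $y=Px$. Since $x_sf_s^2\le\delta^3$, we have $|f_s|\le\delta$ when $x_s>\delta$, and $|x_sf_s|\le\delta^2$ when $x_s\le\delta$. Thus

$$z=O(\delta),\qquad Pf=O(\delta),\qquad z^\top f=O(\delta^2).$$

For the symmetric matrix $B=PMP$, it follows that $By=Pf-PMz=O(\delta)$ and

$$x^\top Mx=y^\top By+2z^\top f-z^\top Mz=y^\top By+O(\delta^2). \tag{3}$$

There are only finitely many possible matrices $B$, so a single constant $C$ satisfies $|\lambda|\le C\lambda^2$ for all their eigenvalues $\lambda$, including $\lambda=0$. Expanding $y$ in an orthonormal eigenbasis of $B$ gives $|y^\top By|\le C\|By\|_2^2=O(\delta^2)$. By (3), we are done. ∎

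### Proof of the Theorem

**Step 1: pass to the joint distribution.** Let $x_s=\prod_i p_{is_i}$ be the probability of the pure profile $s$. Define a matrix indexed by pure profiles:

$$M_{s\sigma}=\sum_i\big(h_i(s_i)+h_i(\sigma_i)\big)+\sum_i\sum_{j\ne i}w_{ij}(s_i,\sigma_j).$$

It is symmetric by (2). Averaging over $\sigma\sim x$ gives $(Mx)_s=\sum_i u_{is_i}+\kappa$, where $\kappa=\sum_{i,\alpha}p_{i\alpha}h_i(\alpha)$ does not depend on $s$. Averaging over $s\sim x$ then gives $x^\top Mx=\sum_i\hat u_i+\kappa$. By (1) and the product rule,

$$\dot x_s=x_s\big((Mx)_s-x^\top Mx\big). \tag{4}$$

The $p_i$ are the marginals of $x$, so $p$ is a linear function of $x$. It therefore suffices to bound the length of $x(t)$.

**Step 2: bound the length.** Let $V=\sum_s x_s(Mx)_s^2-(x^\top Mx)^2$ be the variance of $(Mx)_s$ under $s\sim x$. From (4), using symmetry and Cauchy–Schwarz respectively,

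$$\frac{d}{dt}\,x^\top Mx=2\dot x^\top Mx=2V,\qquad \|\dot x\|_1\le\sqrt V. \tag{5}$$

So the bounded function $x^\top Mx$ is nondecreasing and has a limit. Subtracting this limit from every entry of $M$ preserves symmetry, (4) and $V$, so we may assume that the limit is $0$. Then $g=-x^\top Mx$ decreases to $0$, and $\dot g=-2V$.

If $g$ ever reaches $0$, then from that time on $V=0$ and $x$ is constant, so the length is finite. Otherwise $g>0$ throughout. By the Lemma and $g\to0$, there is $T$ such that

$$V\ \ge\ c\,g^{3/2}-g^2\ \ge\ \tfrac c2\,g^{3/2}\qquad(t\ge T). \tag{6}$$

Hence, for $t\ge T$,

$$-\frac{d}{dt}\,g^{1/4}=\frac{V}{2g^{3/4}}\ \ge\ \sqrt{c/8}\,\sqrt V\ \ge\ \sqrt{c/8}\;\|\dot x\|_1 .$$

Integrating gives

$$\int_t^\infty\|\dot x(\tau)\|_1\,d\tau\ \le\ \sqrt{8/c}\;g(t)^{1/4}<\infty. \tag{7}$$

Thus $x(t)$, and with it $p(t)$, has finite length and converges. The velocity $\dot p(t)$ tends to the value of the vector field at the limit. That value must be zero because $p(t)$ is bounded, so the limit is a fixed point. ∎

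## 4. A by-product: a convergence rate

The same estimates give a rate, which [1] does not provide.

> **Corollary.** Along every trajectory, $g(t)=O(t^{-2})$ and $\|p(t)-p(\infty)\|_1=O(t^{-1/2})$. The constants may depend on the game and on the trajectory.

*Proof.* If $g$ reaches $0$, the trajectory is constant from then on. Otherwise (6) gives $\frac{d}{dt}g^{-1/2}=Vg^{-3/2}\ge c/2$ for $t\ge T$, so $g=O(t^{-2})$. Substitute this into (7) and take marginals. ∎

## References

These are cited for credit only. The proofs above use no result from them.

1. I. Panageas and G. Piliouras, *Average case performance of replicator dynamics in potential games via computing regions of attraction*, ACM EC 2016; arXiv:1403.3885.
2. E. Akin and J. Hofbauer, *Recurrence of the unfit*, Mathematical Biosciences 61 (1982).
3. V. Losert and E. Akin, *Dynamics of games and genes: discrete versus continuous time*, Journal of Mathematical Biology 17 (1983).
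4. S. Łojasiewicz, *Sur les trajectoires du gradient d'une fonction analytique*, Seminari di Geometria 1982–1983, Università di Bologna (1984).
5. Yu. I. Lyubich, G. D. Maistrovskii and Yu. G. Ol'khovskii, *Selection-induced convergence to equilibrium in a single-locus autosomal population*, Problems of Information Transmission 16 (1980).
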